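\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\V}{\mathbb V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sJ}{\mathsf J}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
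\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Cov}{Cov}

\title{The Exact Minimax Risk for (Near-) Low-Rank Drift Matrices in High-Dimensional Ornstein--Uhlenbeck Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, including the constant, how accurately a drift matrix of bounded rank can be estimated from one trajectory of a $d$-dimensional Ornstein--Uhlenbeck process when the horizon $T$ is proportional to $d$. The process is not ergodic, and the drift need not be symmetric, normal or diagonalizable. The minimax squared Frobenius risk over the orthogonal orbit of the drift converges to an explicit function of the largest solution of a matrix fixed-point equation. For any prescribed tolerance, one polynomial-time estimator attains this risk at all orbits simultaneously. Both bounds persist for drifts of arbitrary rank that are close to low rank in the likelihood geometry.

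The risk undergoes a sharp phase transition, below which no estimator improves on the zero matrix. For a symmetric drift, a direction with mean-reversion speed $a$ is learnable exactly when $aT>4d$. For a rank-one drift with trace $a$ and squared norm $a^2+b^2$, the threshold is $(a^4+b^4)T=4a^3d$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Consider the $d$-dimensional Ornstein--Uhlenbeck (OU) process
\begin{equation}\label{eq:ou}
 dX_t=-A_0X_t\,dt+dW_t,\qquad X_0=0,
\end{equation}
observed continuously on $[0,T]$, where $W$ is a standard Brownian motion and $A_0$ is unknown. When $A_0$ has low rank, a few linear combinations of the coordinates revert to their mean and the remaining ones wander. This is the continuous-time form of cointegration \citep{Johansen1995,KesslerRahbek2004}. For fixed $d$, estimation without stability was studied by \citet{BasakLee2008}.

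High-dimensional theory for \eqref{eq:ou} has mostly concerned ergodic processes with a sparse drift \citep{GaiffasMatulewicz2019,Ciolek2020,DexheimerStrauch2024}; \citet{Palaisti2026} considers a low-rank-plus-sparse drift. Our starting point is the work of \citet{MPP2026} on the non-ergodic low-rank problem. They prove oracle inequalities for a weighted nuclear elastic net estimator, with the distance to low rank measured in the geometry of the empirical covariance. For symmetric positive-semidefinite drifts of rank $r$ they deduce a squared Frobenius error of order $rd\log(T)/T$, provided that $T$ exceeds a large multiple of $d$.

That result does not say how long a trajectory must be before anything can be learned, nor what the best possible error is. These questions are decided in the regime $T\asymp d$, where the bound above diverges although the zero matrix has bounded error. The same regime is central to the recent econometric literature. \citet{OnatskiWang2018} and \citet{BG2022a} analyse Johansen-type statistics when dimension and sample size are proportional, and \citet{BG2022b} bound the power of such a test against a rank-one alternative. \citet[Section~3.2]{BG2022a} identify estimation under a fixed nonzero rank as a goal for future work. The consistency results of \citet{ZRY2019} require a dimension of smaller order than $\sqrt T$.

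The present paper answers both questions for the model \eqref{eq:ou}. Write $(T/d)A_0=U\Theta U^\top$, where $U$ has $k$ orthonormal columns and $\Theta$ is a $k\times k$ matrix. We show that the optimal value of $(T/d)^2\,\E\|\widehat A-A_0\|_F^2$ is asymptotically
\[
 \mathfrak R(\Theta)=\|\Theta\|_F^2-\tr(\Theta^\top Q\,\Theta\,Q),
\]
where $Q$ is the largest solution of the matrix equation \eqref{eq:Q} below. The lower bound holds for all estimators, even those that know $\Theta$. The upper bound is attained in polynomial time without that knowledge. Hence there is asymptotically no price for adaptation and no gap between statistical and computational limits. Both bounds extend to nearly low-rank drifts, with the weighted approximation error of \citet{MPP2026}.

Thresholds and exact risks are well understood for spiked matrices with independent noise \citep{BBP2005,LelargeMiolane2019}. The closest results with a matrix-valued structure concern multi-index models \citep{Defilippis2025,Kovacevic2025,KMP2026} and multi-view spiked Wigner models \citep{YangSenLu2026}, where spectral methods reach a threshold given by the top eigenvalue of a positive map. Our threshold has the same form. Those papers study weak recovery and spectral transitions in models without time dependence, and do not give the optimal risk for \eqref{eq:ou}. A particular difficulty here is that for a non-normal drift the spectral densities at different frequencies do not commute, so the problem does not split into scalar spikes.

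Several tools are borrowed. Forcing overlaps to concentrate by weak side information is standard in Bayesian inference \citep{Barbier2021}, and we use it in the form given by stochastic localization \citep{ElAlaouiMontanari2022}. Our estimator diagonalizes an operator analogous to the Bethe Hessian of \citet{Saade2014}, and splits the data by adding Gaussian noise, as in \citet{RasinesYoung2023}. The matrix $\Lambda(Y)$ in Lemma~\ref{lem:gap} is suggested by the variational formula of \citet{Lehner1999}. No random matrix limit theorem is needed: the equation for $Q$ and the required spectral gap both come from integration by parts under the posterior.

Section~\ref{sec:model} sets out the framework and the estimator, and Section~\ref{sec:main} states the main results. They are proved in Section~\ref{sec:proofs}. Section~\ref{sec:explicit} evaluates the formulas for symmetric and for rank-one drifts.

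\section{Model, Assumptions and the Spectral Validation Estimator}\label{sec:model}

\subsection{Notation}

We write $\M_{p\times q}$ for the real $p\times q$ matrices, $\M_p=\M_{p\times p}$, and $\V_{d,k}=\{x\in\M_{d\times k}:x^\top x=I\}$. The Frobenius inner product is $\langle\cdot,\cdot\rangle$. Eigenvalues of symmetric operators are listed in increasing order, $\lambda_1\le\lambda_2\le\cdots$. The orthogonal projection onto a subspace $\cE$ is $P_\cE$, and $P_x^\perp=I-xx^\top$ for $x\in\V_{d,k}$. Relative entropy and mutual information are $\KL$ and $\MI$. For a function of frequency we set
\[
 \cI[f]:=\frac1{2\pi}\int_{\mathbb R}f(\omega)\,d\omega .
\]

Let $N=2d^2+1$. Linear operators on $\M_{k\times N}$ are set in sans serif and have trace $\Tr$. A matrix $V\in\M_k$ acts on this space by left multiplication. For such an operator $\sG$, define the normalized partial trace $\pt(\sG)\in\M_k$ and a norm by
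\[
 \tr\bigl(V\pt(\sG)\bigr)=d^{-1}\Tr(V\sG)\quad(V\in\M_k),
 \qquad
 \tn{\sG}:=\|\sG\|_\op+d^{-1/2}\|\sG\|_F .
\]

\subsection{Continuous-time model and spectral framework}

Let $\PP_{A_0}$ be the law of \eqref{eq:ou}, and put $\tau:=T/d$ and $C_T:=T^{-1}\int_0^TX_tX_t^\top dt$. The process $\tau^{-1/2}X_{\tau t}$ is an OU process with drift $\tau A_0$ and horizon $d$. Thus the experiment depends on $(A_0,T)$ only through $\tau A_0$.

Fix $k\in\mathbb N$ and $M\ge1$. For $\Theta\in\M_k$ let $\kappa(t):=\Theta e^{-t\Theta}$, and define the compact set
\[
 \cK:=\bigl\{\Theta\in\M_k:\ \|\kappa(t)\|_\op\le Me^{-t/M}\text{ for all }t\ge0\bigr\}.
\]
A matrix lies in $\cK$ for some $M$ exactly when each of its eigenvalues has positive real part or is zero and semisimple. This is the usual condition for a cointegrated system to be integrated of order at most one. Complex eigenvalues and Jordan blocks at nonzero eigenvalues are allowed. Every matrix of rank $r$ with this property has the form $U\Theta U^\top$ with $U\in\V_{d,k}$ and $k\le 2r$.

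\begin{assumption}\label{ass:close}
The drift $A_0$ is \emph{$\delta$-close} to a pair $(\Theta,U)\in\cK\times\V_{d,k}$. This means that $A:=\tau^{-1}U\Theta U^\top$ satisfies
\[
 \tau\,\E_{A_0}\bigl\|(A_0-A)(C_T+\tau I)^{1/2}\bigr\|_F^2\le\delta .
\]
\end{assumption}

The case $\delta=0$ is exact low rank. In general the left side is $\tau$ times the expected weighted approximation error of \citet{MPP2026} for the comparison matrix $A$, at ridge level $\tau$. No condition is placed on the rank or the spectrum of $A_0$ itself. For example, let $\tau A_0$ be positive semidefinite with eigenvalues $\theta_1\ge\dots\ge\theta_d$, where $1/M\le\theta_k\le\theta_1\le M$. Then Assumption~\ref{ass:close} holds with $\delta=\sum_{i>k}(\theta_i^2+\theta_i/2)$.

\subsection{The overlap equation}

Let $\widehat\kappa(\omega)=\int_0^\infty e^{-i\omega t}\kappa(t)\,dt$, which equals $\Theta(i\omega+\Theta)^{-1}$ for $\omega\neq0$. Define
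\[
 \Sigma(\omega):=(I-\widehat\kappa(\omega))(I-\widehat\kappa(\omega))^*,
 \qquad D(\omega)=D_\Theta(\omega):=I-\Sigma(\omega).
\]
The Hermitian matrix $\Sigma$ is the spectral density of the increments of the $k$-dimensional system with drift $\Theta$. We have $D(-\omega)=\overline{D(\omega)}$ and, uniformly on $\cK$,
\begin{equation}\label{eq:Dbounds}
 \|D(\omega)\|_\op\le\frac{C}{1+|\omega|},\qquad \Sigma(\omega)\succeq\Bigl(1+\frac M{|\omega|}\Bigr)^{-2}I .
\end{equation}
The \emph{overlap equation} for a real symmetric matrix $0\preceq Q\prec I$ is
\begin{equation}\label{eq:Q}
 Q(I-Q)^{-1}=\cI\bigl[DQ(I-DQ)^{-1}D\bigr].
\end{equation}
Its linearization at zero is the self-adjoint map $\cL(Z):=\cI[DZD]$ on real symmetric $k\times k$ matrices. Let $\rho(\Theta)$ be the spectral radius of $\cL$.

\begin{proposition}\label{prop:Q}
Equation \eqref{eq:Q} has a largest solution $Q(\Theta)$ in the semidefinite order. It is continuous on $\cK$, and $Q(\Theta)=0$ if and only if $\rho(\Theta)\le1$.
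\end{proposition}

With $Q=Q(\Theta)$, we define
\begin{equation}\label{eq:R}
 \mathfrak R(\Theta):=\|\Theta\|_F^2-\tr(\Theta^\top Q\,\Theta\,Q).
\end{equation}

\subsection{The Spectral Validation Estimator}\label{sec:estimator}

We describe the estimator for $T=d$. In general, one changes time as above and divides the output by $\tau$.

Let $e_1,\dots,e_N$ be the real orthonormal trigonometric basis of degree at most $d^2$ in $L^2[0,d]$. Let $\chi\in\M_{d\times N}$ have columns $\int_0^de_j(t)\,dX_t$. For $\Theta\in\cK$, let $\mathcal V$ be the operator $f\mapsto\int_0^t\kappa(t-u)f(u)\,du$ on $L^2([0,d];\mathbb R^k)$. Let $\sD_\Theta$ be the compression of $I-(I-\mathcal V)(I-\mathcal V)^*$ to the span of the $e_j$, viewed as an operator on $\M_{k\times N}$. If the drift is $U\Theta U^\top$, then $\Theta U^\top X_t=\int_0^t\kappa(t-u)U^\top dW_u$, and so $U^\top\chi\sim\mathcal N(0,I-\sD_\Theta)$.

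Given $\xi\in\M_{d\times N}$ and a symmetric operator $\sJ$, define a symmetric operator on $\M_{d\times k}$ by
\[
 \sH_\sJ v:=d^{-1}\xi(\sJ v^\top\xi)^\top-v\pt(\sJ).
\]
If $I+\sJ\succ0$, define also
\[
 \Gamma_\sJ:=\pt\bigl(\sJ(I+\sJ)^{-1}\sJ\bigr),\qquad
 \sB_\sJ v:=\sH_\sJ v+v(I+\Gamma_\sJ).
\]

The tuning parameters do not depend on $d$. They are a number $\eta_0\in(0,1/4]$, an integer $K$, a finite set $\mathcal N\subset\cK$ and, with $L:=kK|\mathcal N|$, a finite subset $\mathcal C'$ of the compact set
\[
 \mathcal C_L:=\{(\Theta,n)\in\cK\times\M_{L\times k}:\ n^\top n=Q(\Theta)\}.
\]

\paragraph{Step 1: splitting.} Rotate the data by a Haar orthogonal matrix. Draw $\eta$ uniformly from $[\eta_0,2\eta_0]$ and a standard Gaussian $\zeta\in\M_{d\times N}$. Set
\begin{equation}\label{eq:split}
 \xi:=\sqrt{1-\eta}\,\chi+\sqrt\eta\,\zeta,\qquad
 \xi^\bullet:=\sqrt\eta\,\chi-\sqrt{1-\eta}\,\zeta .
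\end{equation}

\paragraph{Step 2: subspace.} For each $\Theta\in\mathcal N$ put $\sJ_\Theta:=(I-(1-\eta)\sD_\Theta)^{-1}-I$, and compute the $K$ lowest eigenvectors of $\sB_{\sJ_\Theta}$ from $\xi$. Choose $E\in\V_{d,L}$ whose range $\widehat\cE$ contains the columns of all these eigenvectors.

\paragraph{Step 3: validation.} For $v\in\M_{d\times k}$ put
\[
 \Psi(\Theta,v):=\frac1{\eta d}\Bigl\{\Tr(\sD_\Theta v^\top v)-\langle v^\top\xi^\bullet,\sD_\Theta v^\top\xi^\bullet\rangle\Bigr\}.
\]
Let $(\widehat\Theta,\widehat n)$ minimize $\cI[\|nD_\Theta n^\top\|_F^2]-2\Psi(\Theta,En)$ over $\mathcal C'$. Set $\widehat A:=E\widehat n\widehat\Theta\widehat n^\top E^\top$, and undo the initial rotation in $\widehat A$ and $\widehat\cE$.

\medskip
Given $\chi$, the procedure performs a bounded number of matrix operations of size $O(d^2)$. Its running time is therefore polynomial in $d$, with an absolute exponent.

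\section{Main Results: Exact Risk and Optimal Overlap}\label{sec:main}

\begin{theorem}\label{thm:risk}
Fix $k$, $M$ and $\eps>0$. There exist $\delta>0$, $d_0$ and tuning parameters such that the following holds for all $d\ge d_0$, all $T>0$ and every $A_0$ that is $\delta$-close to a pair $(\Theta,U)\in\cK\times\V_{d,k}$.
\begin{enumerate}
\item[(i)] The Spectral Validation Estimator satisfies
\[
 \tau^2\,\E_{A_0}\|\widehat A-A_0\|_F^2\le\mathfrak R(\Theta)+\eps .
\]
\item[(ii)] Every estimator $\widetilde A$, which may be randomized and may depend on $\Theta$, satisfies
\[
 \sup_{O\in\V_{d,d}}\tau^2\,\E_{OA_0O^\top}\|\widetilde A-OA_0O^\top\|_F^2\ge\mathfrak R(\Theta)-\eps .
\]
\end{enumerate}
\end{theorem}

The estimator in (i) depends only on $k$, $M$ and $\eps$. It is thus nearly optimal on every orbit at once, and not only in the worst case over a class. The next theorem explains the meaning of $Q(\Theta)$. It is the largest overlap that a low-dimensional subspace can have with $U$, in the semidefinite order.

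\begin{theorem}\label{thm:overlap}
Fix $k$, $M$ and $\eps>0$. There exist $\delta>0$ and tuning parameters $\eta_0,K,\mathcal N$ such that the following holds for all large $d$, uniformly over $T>0$ and over drifts $A_0$ that are $\delta$-close to a pair $(\Theta,U)$.
\begin{enumerate}
\item[(i)] With probability at least $1-\eps$, we have $U^\top P_{\widehat\cE}U\succeq Q(\Theta)-\eps I$.
\item[(ii)] Replace $(A_0,U)$ by $(OA_0O^\top,OU)$ with $O$ Haar distributed. Then every estimator $\cE$ of a subspace of dimension at most $L$ satisfies $U^\top P_\cE U\preceq Q(\Theta)+\eps I$ with probability at least $1-\eps$. Here $L$ is any fixed integer, on which the lower bound for $d$ may depend.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:threshold}
For every nonempty $\cK'\subset\cK$, the minimax value of $\tau^2\E\|\widetilde A-A_0\|_F^2$ over the class $\{\tau^{-1}U\Theta U^\top:\Theta\in\cK',\,U\in\V_{d,k}\}$ converges to $\sup_{\cK'}\mathfrak R$ as $d\to\infty$. Moreover,
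\[
 \mathfrak R(\Theta)<\|\Theta\|_F^2\quad\Longleftrightarrow\quad\rho(\Theta)>1 .
\]
\end{corollary}

Since $\|\Theta\|_F^2$ is the normalized loss of the zero matrix, $\rho(\Theta)=1$ is the exact boundary of learnability. A change of time gives $\rho(\tau\Theta)=\tau\rho(\Theta)$. For a given drift, the critical horizon is therefore an explicit multiple of $d$.

\begin{remark}
The results are asymptotic, with $k$ and $M$ fixed. The constants $\delta$ and $d_0$ and the sizes of the finite sets in the estimator are obtained by compactness. We make no claim about ranks that grow with $d$, or about the practical efficiency of the algorithm.
\end{remark}

\section{Auxiliary Results and Proofs}\label{sec:proofs}

From now on $T=d$. Constants $c,C>0$ may depend on $k$, $M$ and a positive lower bound for $\eta\in(0,1/2]$. Terms $o(1)$ refer to $d\to\infty$ and are uniform in $\Theta\in\cK$ and in such $\eta$. We abbreviate
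\[
 D_\eta:=(1-\eta)D,\qquad \sD:=(1-\eta)\sD_\Theta,\qquad \sJ:=(I-\sD)^{-1}-I .
\]
In the \emph{exact model}, $U$ is uniform on $\V_{d,k}$ and the drift is $A=U\Theta U^\top$. Given $U$, the matrices
\[
 y:=U^\top\xi\sim\mathcal N(0,I-\sD),\qquad g:=P_U^\perp\xi
\]
are then independent, and $g$ is standard Gaussian on the range of $P_U^\perp$. We use the Hanson--Wright inequality \citep{RudelsonVershynin2013} in the following form. For a standard Gaussian vector $z$, a matrix $G$ and $u>0$,
\begin{equation}\label{eq:HW}
 \PP\bigl(|z^\top Gz-\tr G|>C(\sqrt u\,\|G\|_F+u\|G\|_\op)\bigr)\le2e^{-u}.
\end{equation}

\subsection{Reduction to the frequency domain}

Let $\psi(u):=-\log(1-u)-u$.

\begin{lemma}\label{lem:szego}
\begin{enumerate}
\item[(a)] We have $\sD_\Theta\preceq I$ and $\tn{\sD_\Theta}\le C$. The maps $\Theta\mapsto\sD_\Theta$ are equicontinuous for $\tn\cdot$ as $d$ varies.
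\item[(b)] Uniformly over $\Theta'\in\cK$, $\|V\|_\op\le1$ and $0\preceq Q\preceq I$,
\begin{align*}
 \pt(\sD_{\Theta'}V\sD_\Theta)&=\cI[D_{\Theta'}VD_\Theta]+o(1),\\
 \pt\bigl(\sD Q(I-\sD Q)^{-1}\sD\bigr)&=\cI\bigl[D_\eta Q(I-D_\eta Q)^{-1}D_\eta\bigr]+o(1),\\
 d^{-1}\Tr\psi(\sD)&=\cI[\tr\psi(D_\eta)]+o(1).
\end{align*}
\item[(c)] As $\eta\downarrow0$,
\[
 \iota(\eta):=\sup_{\Theta\in\cK}\Bigl\{\int_0^\infty\|\kappa(t)\|_F^2\,dt-\cI[\tr\psi(D_\eta)]\Bigr\}\longrightarrow0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|\mathcal V\|_\op\le\int\|\kappa\|_\op$ and $\|\mathcal V\|_F^2\le d\int\|\kappa\|_F^2$. The map $\Theta\mapsto\kappa$ is uniformly continuous from $\cK$ to $L^1\cap L^2$. This proves (a).

For (b), add to $\mathcal V$ the kernel $\sum_{j\ge1}\kappa(t-u+jd)$. This kernel is bounded by $Ce^{-(t+d-u)/M}$, so its Hilbert--Schmidt norm is at most $C$. The resulting operator is a periodic convolution with multipliers $\widehat\kappa(2\pi j/d)$. Hence $\sD_\Theta$ is within Frobenius distance $C$ of the operator that acts as $D(2\pi j/d)$ at each frequency $|j|\le d^2$. Since $Q^{1/2}\sD Q^{1/2}\preceq(1-\eta)I$, the identity
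\[
 (I-\sD Q)^{-1}=I+\sD Q^{1/2}(I-Q^{1/2}\sD Q^{1/2})^{-1}Q^{1/2}
\]
shows that this inverse is bounded by $C$. The same holds for the periodic operator. Also $|\psi'(u)|\le C|u|$ for $u\le1-\eta$. By the Cauchy--Schwarz inequality, passing to the periodic operator changes each left side by $O(d^{-1/2})$. What remains are Riemann sums of jointly continuous functions that are $O((1+\omega^2)^{-1})$.

For (c), write
\[
 \tr\psi(D)=\|\widehat\kappa\|_F^2-2\operatorname{Re}f(i\omega),\qquad
 f(z)=\sum_\lambda\Bigl\{\log\frac z{z+\lambda}+\frac\lambda{z+\lambda}\Bigr\},
\]
where $\lambda$ runs over the nonzero eigenvalues of $\Theta$. The function $f$ is analytic in the right half-plane, is $O(|z|^{-2})$ at infinity, and has only a logarithmic singularity at $0$. Its integral over the imaginary axis therefore vanishes, and Plancherel's identity gives $\cI[\tr\psi(D)]=\int\|\kappa\|_F^2$. As $\eta\downarrow0$, the continuous functions $\Theta\mapsto\cI[\tr\psi(D_\eta)]$ increase to this continuous limit. Dini's theorem gives (c).
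\end{proof}

\subsection{Stability and rigidity of the overlap equation}

The substitution $S=Q(I-Q)^{-1}$ preserves the semidefinite order. With $\Sigma_\eta:=I-D_\eta$, it gives
\[
 \cI\bigl[D_\eta Q(I-D_\eta Q)^{-1}D_\eta\bigr]=\cF_\eta(S):=\cI\bigl[D_\eta(I+S\Sigma_\eta)^{-1}SD_\eta\bigr].
\]
Thus \eqref{eq:Q} becomes $S=\cF_0(S)$. We prove Proposition~\ref{prop:Q} together with the following lemma, in which $S(\Theta)$ corresponds to $Q(\Theta)$.

\begin{lemma}\label{lem:stable}
For each $\eps>0$ there is $\eps'>0$ with the following property. If $\Theta\in\cK$, $0\le\eta\le\eps'$, $0\prec B\preceq\eps'I$ and $S\succeq0$ solves $S=B+\cF_\eta(S)$, then $\|S-S(\Theta)\|_F\le\eps$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:Q} and Lemma~\ref{lem:stable}]
For $\omega\ne0$ we have
\begin{equation}\label{eq:parallel}
 (I+S\Sigma_\eta)^{-1}S=\Sigma_\eta^{-1}-\Sigma_\eta^{-1}(S+\Sigma_\eta^{-1})^{-1}\Sigma_\eta^{-1},
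\end{equation}
so $\cF_\eta$ is monotone. By \eqref{eq:Dbounds} and dominated convergence there is $t_0\ge2$, depending only on $k$ and $M$, such that $\cF_\eta(tI)\preceq tI/2$ for all $t\ge t_0$. Hence, for $0\preceq B\preceq I$, every solution of $S=B+\cF_\eta(S)$ satisfies $S\preceq t_0I$. The iterates of $B+\cF_\eta$ started at $t_0I$ decrease to a largest solution. In particular $S(\Theta)$ exists.

The derivative of $\cF_\eta$ at $S$ is the positive map
\[
 \cF'_\eta(S)[Z]=\cI[GZG^*],\qquad G:=D_\eta(I+S\Sigma_\eta)^{-1}.
\]
Both $\cF_\eta(S)$ and $\cF_\eta'(S)$ are jointly continuous in $(\Theta,\eta,S)$. Call a solution \emph{stable} if this derivative has spectral radius at most one.

\emph{A stable solution of $S=\cF_0(S)$ equals $S(\Theta)$.} Put $Z=S(\Theta)-S\succeq0$. By \eqref{eq:parallel} and the resolvent identity,
\[
 Z=\cF_0(S+Z)-\cF_0(S)=\cI[GZG^*]-\cI\bigl[GZ(\Sigma^{-1}+S+Z)^{-1}ZG^*\bigr].
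\]
The two integrals are positive semidefinite and have the same kernel. Therefore $Z\preceq(1-\gamma)\cF_0'(S)[Z]$ for some $\gamma\in(0,1)$. Iterating this inequality gives $Z=0$.

\emph{Solutions with $B\succ0$ are stable.} With $Y=S^{1/2}\Sigma_\eta S^{1/2}$,
\[
 GSG^*=D_\eta S^{1/2}(I+Y)^{-2}S^{1/2}D_\eta\preceq D_\eta S^{1/2}(I+Y)^{-1}S^{1/2}D_\eta .
\]
Hence $\cF'_\eta(S)[S]\preceq\cF_\eta(S)\preceq S$. Since $S\succ0$, all powers of the positive map $\cF_\eta'(S)$ are bounded.

Stability passes to limits. So if $\Theta_j\to\Theta$, $\eta_j\to0$ and $0\prec B_j\to0$, the corresponding solutions converge to $S(\Theta)$. It follows that $S(\Theta)$ is stable, and so it is the unique stable solution. The same limit argument now shows that $S(\cdot)$ is continuous, and compactness gives the lemma. Finally, $0$ is always a solution and $\cF_0'(0)=\cL$. Thus $S(\Theta)=0$ exactly when $\rho(\Theta)\le1$.
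\end{proof}

Validation will estimate a compression of the spectral density, which depends nonlinearly on the drift. The next lemma shows that this compression determines the compressed drift. For two points of $\mathcal C_L$ put
\[
 \varrho\bigl((\Theta,n),(\Theta',n')\bigr):=\cI\bigl[\|nD_\Theta n^\top-n'D_{\Theta'}n'^\top\|_F^2\bigr].
\]

\begin{lemma}\label{lem:rigid}
The range of $Q(\Theta)$ and its orthogonal complement are invariant under $\Theta$. For each $\eps>0$ there is $\eps'>0$, independent of $L$, such that for points of $\mathcal C_L$,
\[
 \varrho\bigl((\Theta,n),(\Theta',n')\bigr)\le\eps'\quad\Longrightarrow\quad\|n\Theta n^\top-n'\Theta'n'^\top\|_F\le\eps .
\]
\end{lemma}

\begin{proof}
We first recall why $D_\Theta$ determines $\Theta$. Suppose that $D_{\Theta_1}=D_{\Theta_2}$ and that both spectra lie in the closed right half-plane. The rational function $\Phi(z)=(z+\Theta_2)(z+\Theta_1)^{-1}$ is unitary on the imaginary axis. It has no poles in the closed right half-plane. Since $\Phi(z)=\Phi(-z)^{-\top}$, it has none in the left half-plane either. So $\Phi\equiv\Phi(\infty)=I$, and $\Theta_1=\Theta_2$.

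Let $Q=Q(\Theta)$ and $Qv=0$. The matrix $Q(I-DQ)^{-1}=Q^{1/2}(I-Q^{1/2}DQ^{1/2})^{-1}Q^{1/2}$ is positive semidefinite with the same kernel as $Q$. Testing \eqref{eq:Q} against $v$ therefore gives $QD(\omega)v=0$ for all $\omega$. The reflection $R$ in the range of $Q$ thus commutes with $D$. Then $D_{R\Theta R}=D_\Theta$, so $R$ commutes with $\Theta$. This is the first claim.

The columns of $n$ and $n'$ span at most $2k$ dimensions. By compactness it is enough to prove that $nD_\Theta n^\top=n'D_{\Theta'}n'^\top=:\widehat D$ implies $n\Theta n^\top=n'\Theta'n'^\top$. Put $\Xi=nn^\top$. Using $n^\top n=Q$ and \eqref{eq:Q},
\[
 \cI\bigl[\widehat D^2(I-\widehat D)^{-1}\bigr]
 =n\,\cI\bigl[DQ(I-DQ)^{-1}D\bigr]n^\top=nQ(I-Q)^{-1}n^\top=\Xi^2(I-\Xi)^{-1}.
\]
The function $t^2/(1-t)$ is injective on $[0,1)$, so $\widehat D$ determines $\Xi$. Hence $n'n'^\top=\Xi$ as well. Write the polar decompositions $n=\Xi^{1/2}O$ and $n'=\Xi^{1/2}O'$, where the partial isometries $O,O'$ have initial spaces $\operatorname{ran}Q(\Theta)$ and $\operatorname{ran}Q(\Theta')$. Then $OD_\Theta O^\top=O'D_{\Theta'}O'^\top$. By the first claim this reads $D_{O\Theta O^\top}=D_{O'\Theta'O'^\top}$. Thus $O\Theta O^\top=O'\Theta'O'^\top$, and we multiply by $\Xi^{1/2}$ on both sides.
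\end{proof}

\subsection{The posterior with weak side information}

The following auxiliary observation is used only in the proofs. Let $\beta$ be a standard Brownian motion in $\M_{d\times k}$, independent of everything else, and put
\[
 h_s:=s\sqrt d\,U+\beta_s .
\]

\begin{lemma}\label{lem:channel}
Let $\cG_1\subset\cG_2$ be $\sigma$-fields such that $\beta$ is independent of $(U,\cG_2)$. Let $m_s^i$ and $\Cov_s^i$ be the conditional mean and the $dk\times dk$ conditional covariance of $U$ given $(\cG_i,h_s)$. Then
\[
 \int_0^\infty\E\|\Cov^i_s\|_F^2\,ds\le\frac kd,\qquad
 \int_0^\infty\E\|m_s^2-m_s^1\|_F^2\,ds\le\frac2d\MI(U;\cG_2\mid\cG_1).
\]
\end{lemma}

\begin{proof}
The value $h_s$ is sufficient for the path up to time $s$. The filtering equation is $dm^i_s=\sqrt d\,\Cov^i_s\,d\bar\beta_s$, where $\bar\beta$ is the innovation Brownian motion. As $\|m_s^i\|_F^2\le k$, the first bound follows. The formula of \citet{Duncan1970} states that $\MI(U;h_s\mid\cG_i)=\frac d2\int_0^s\E\|U-m^i_t\|_F^2\,dt$. Subtracting the two cases and using the chain rule,
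\[
 \frac d2\int_0^s\E\|m_t^2-m_t^1\|_F^2\,dt=\MI(U;\cG_2\mid\cG_1)-\MI(U;\cG_2\mid\cG_1,h_s).\qedhere
\]
\end{proof}

We take $s$ uniform on $[\sigma,2\sigma]$, for a fixed $\sigma\in(0,1/2]$, and include $s$ in every conditioning. Suppose that $v\in\M_{d\times L}$ has $\|v\|_\op\le1$ and is conditionally independent of $U$ given $(\cG_i,s,h_s)$. The first bound of the lemma gives
\begin{equation}\label{eq:thermal}
 \E\|v^\top(U-m_s^i)\|_F^2\le kL\sqrt{k/(\sigma d)} .
\end{equation}

In the exact model, the posterior of $U$ given $(\xi,h_s)$ has density proportional to $e^{\ell}$ on $\V_{d,k}$, where
\[
 \ell(x)=-\tfrac d2\langle x,\sH_\sJ x\rangle+\sqrt d\,\langle h_s,x\rangle .
\]
Write $\E_*$ for the average over a posterior draw $x$, and put $m:=\E_*x$. By Bayes' rule, $U$ and $x$ are exchangeable given the observations. We use this fact repeatedly.

\begin{lemma}\label{lem:ibp}
Fix $v\in\M_{d\times k}$, and let $\partial$ denote differentiation along the vector field $u(x):=P_x^\perp v$ on $\V_{d,k}$. For smooth $\phi$,
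\[
 \E_*[\partial\phi+\phi w]=0,\qquad w(x):=\langle u(x),\nabla\ell(x)\rangle-(d-k)\langle v,x\rangle .
\]
In particular,
\begin{equation}\label{eq:score}
 \E_*[P_x^\perp\nabla\ell(x)]=(d-k)\,m .
\end{equation}
\end{lemma}

\begin{proof}
The uniform law is the normalized Riemannian volume of the embedded manifold $\V_{d,k}$. The derivative of $u$ in a tangent direction $t$ is $-(tx^\top+xt^\top)v$. It vanishes for $t=x\Omega$ with $\Omega$ skew-symmetric. An orthonormal basis of the remaining tangent directions consists of the matrices with a single nonzero column, taken from an orthonormal basis of the range of $P_x^\perp$. Summing over them gives $\operatorname{div}u=-(d-k)\langle v,x\rangle$. Now apply the divergence theorem to $\phi e^\ell u$. Taking $\phi=1$ gives \eqref{eq:score}.
\end{proof}

\begin{proposition}\label{prop:posterior}
For each $\eps>0$ there is $\eps_0>0$ such that, for all fixed $\eta,\sigma\in(0,\eps_0]$, the exact model satisfies
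\[
 \E\|m^\top m-Q(\Theta)\|_F+\E\|U^\top m-Q(\Theta)\|_F\le\eps+o(1).
\]
\end{proposition}

\begin{proof}
Let $\bar Q:=\E[m^\top m\mid s]$ and $\bar P:=I-\bar Q$. For independent posterior draws $x,x'$ put
\[
 \epsilon(s)^2:=\E\bigl[\|x^\top x'-\bar Q\|_F^2\bigm|s\bigr].
\]
By exchangeability and Jensen's inequality, each of $x^\top U$, $m^\top x$, $m^\top U$ and $m^\top m$ is also within $\epsilon(s)$ of $\bar Q$ in $L^2$.

\emph{Step 1: $\E\,\epsilon(s)^2=o(1)$.} By \eqref{eq:thermal}, $x^\top x'-m^\top m\to0$ in $L^2$. By polarization, it remains to show that the conditional variance of $|mv|^2$ given $s$ is $o(1)$ on average, for each fixed unit vector $v\in\mathbb R^k$.

Fix $s$ and let $\Delta=d^{-1/3}$. For $0\le t\le\Delta$, reveal in addition $b_t:=(h_{s+t}-h_s)v$. Let $m_{(t)}$ be the new posterior mean, and let
\[
 Z_t:=\int\exp\bigl(\ell(x)+\sqrt d\,b_t^\top xv-td/2\bigr)\,dx .
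\]
It\^o's formula gives, with an innovation Brownian motion $\bar b$,
\begin{equation}\label{eq:logZ}
 \log Z_\Delta-\log Z_0=\sqrt d\int_0^\Delta(m_{(t)}v)^\top d\bar b_t+\frac d2\int_0^\Delta|m_{(t)}v|^2\,dt .
\end{equation}
Given $U$, the vector $(\xi,h_s,b_t)$ is Gaussian with covariance at most $CI$. By rotation invariance, the law of $\log Z_t$ does not depend on $U$. The gradients of $\log Z_t$ in $h_s$ and $b_t$ have squared norm at most $kd$. Its gradient in $\xi$ is a posterior average of $-x\sJ x^\top\xi$, whose mean squared norm is at most $\E\|\sJ y\|_F^2\le Cd$. The Gaussian Poincar\'e inequality yields $\operatorname{Var}(\log Z_t)\le Cd$.

The function $\varphi(s):=\E[\|m\|_F^2\mid s]$ is nondecreasing and at most $k$. The martingale property gives $\E\|m_{(t)}-m\|_F^2\le\varphi(s+\Delta)-\varphi(s)$. Dividing \eqref{eq:logZ} by $d\Delta/2$, we find
\[
 \operatorname{Var}(|mv|^2\mid s)\le C\Bigl\{\frac1{d\Delta^2}+\varphi(s+\Delta)-\varphi(s)\Bigr\}.
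\]
The average over $s$ is $O(d^{-1/3}/\sigma)$, as required.

\emph{Step 2: a self-consistent equation.} Fix $s$, write $\epsilon=\epsilon(s)$, and put $z:=m^\top\xi$. Observe that
\begin{equation}\label{eq:P}
 (x-m)^\top P_U^\perp x=I-m^\top x-(x^\top U-m^\top U)U^\top x=\bar P+O_{L^2}(\epsilon).
\end{equation}
Let $\sG$ be deterministic with $\|\sG\|_F^2\le Cd$. We have $\nabla_\xi\ell=-x\sJ x^\top\xi$, so Gaussian integration by parts in $g$ gives
\begin{align}
 \E\langle m^\top g,\sG y\rangle
 &=-\E\,\E_*\bigl\langle(x-m)^\top P_U^\perp x\,\sJ x^\top\xi,\ \sG y\bigr\rangle\notag\\
 &=-\E\langle\bar P\sJ z,\sG y\rangle+O(\epsilon d).\label{eq:gibp}
\end{align}
The error term is bounded by H\"older's inequality. Indeed, $\sJ x^\top\xi$ has the law of $\sJ y$, and both $\sJ y$ and $\sG y$ have $L^4$ norm $O(\sqrt d)$. Since $z=m^\top Uy+m^\top g$, we obtain
\begin{equation}\label{eq:z}
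 \E\langle(I+\bar P\sJ)z,\sG y\rangle=\E\langle m^\top Uy,\sG y\rangle+O(\epsilon d).
\end{equation}

We have $I+\sJ\bar P=(I-\sD)^{-1}(I-\sD\bar Q)$ and $(I-\sD)\sJ=\sD$. For a bounded $V\in\M_k$ choose
\[
 \sG=(I+\sJ\bar P)^{-1}\sJ V\sJ=(I-\sD\bar Q)^{-1}\sD V\sJ .
\]
This operator has nuclear norm $O(d)$. The entries of $(\sG y)y^\top$ therefore have $L^2$ norm $O(d)$, and we may replace $m^\top U$ by $\bar Q$ in \eqref{eq:z}. Since $\E\langle\bar Qy,\sG y\rangle=\Tr(\bar Q\sG(I-\sD))$, this gives
\begin{equation}\label{eq:F}
 \E\langle\sJ z,V\sJ y\rangle=d\tr(VF)+O(\epsilon d),\qquad F:=\pt\bigl(\sD\bar Q(I-\sD\bar Q)^{-1}\sD\bigr).
\end{equation}
The matrix $F$ is symmetric and bounded by $C$.

Next, multiply \eqref{eq:score} by $m^\top$, take expectations and exchange $x$ with $U$. As $P_U^\perp\nabla\ell(U)=-g(\sJ y)^\top+\sqrt d\,P_U^\perp\beta_s$, we get
\[
 (d-k)\langle V,\bar Q\rangle=-\E\langle m^\top g,V\sJ y\rangle+\sqrt d\,\E\langle P_U^\perp mV,\beta_s\rangle .
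\]
By \eqref{eq:gibp} with $\sG=V\sJ$, and \eqref{eq:F} with $\bar PV$ in place of $V$, the first term is $d\langle V,\bar PF\rangle+O(\epsilon d)$. By integration by parts in $\beta_s$ and \eqref{eq:P}, the second is $sd\langle V,\bar P\rangle+O(\epsilon d)$. Hence
\begin{equation}\label{eq:selfcons}
 \bar Q=\bar P(sI+F)+O(\epsilon+d^{-1}).
\end{equation}

\emph{Step 3: conclusion.} Adding $\bar P$ to both sides of \eqref{eq:selfcons} shows that $\|\bar P^{-1}\|_\op\le C$ when $\epsilon$ is small and $d$ is large. By Lemma~\ref{lem:szego}(b), the matrix $\bar S:=\bar P^{-1}\bar Q$ then satisfies
\[
 \bar S=B+\cF_\eta(\bar S),\qquad B=sI+O(\epsilon)+o(1).
\]
The matrix $B$ is symmetric because the other two terms are. By Step 1, $0\prec B\preceq3\sigma I$ outside a set of values of $s$ of probability $o(1)$. Lemma~\ref{lem:stable} completes the proof.
\end{proof}

\subsection{Proofs of the lower bounds}

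Let $A_0$ be $\delta$-close to $(\Theta,U)$, with $\delta\le1$, and rotate the pair by a Haar matrix $O$. We keep the names $A_0$, $U$ and $A=U\Theta U^\top$ for the rotated objects. Denote the observed process by $\widetilde X$ and its coefficient matrix by $\widetilde\chi$. Let $X$ be the process with drift $A$ driven by the same Brownian motion. Then $(U,X)$ follows the exact model, and we form $\chi$ and $\xi$ from $X$.

Put $f_t=(A_0-A)\widetilde X_t$, so that $\E\int_0^d|f_t|^2dt\le\delta d$. Variation of constants gives
\[
 \frac d{dt}(\widetilde X_t-X_t)=AX_t-A_0\widetilde X_t=-f_t+\int_0^tU\kappa(t-u)U^\top f_u\,du .
\]
By the inequalities of Bessel and Young and by Girsanov's theorem,
\begin{equation}\label{eq:coupling}
 \E\|\widetilde\chi-\chi\|_F^2\le\E\int_0^d|AX_t-A_0\widetilde X_t|^2dt\le C\delta d,
 \qquad \KL(\PP_{A_0}\|\PP_A)\le\frac{\delta d}2 .
\end{equation}

\begin{lemma}\label{lem:info}
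We have $\MI(U;\widetilde X\mid\xi)\le d\{\iota(\eta)/2+C\sqrt\delta+o(1)\}$.
\end{lemma}

\begin{proof}
Let $\mathbb Q$ be the joint law of a standard Brownian motion and its noisy coefficient matrix, formed as in \eqref{eq:split}. Under $\mathbb Q$ this matrix is standard Gaussian. Bound $\MI(O;\widetilde X\mid\xi)$ by the mean relative entropy to the conditional law under $\mathbb Q$. The chain rule gives
\[
 \MI(U;\widetilde X\mid\xi)\le\E\KL\bigl(\operatorname{Law}(\widetilde X,\xi\mid O)\,\big\|\,\mathbb Q\bigr)-\tfrac12\Tr\psi(\sD).
\]
Given $(\widetilde X,O)$, the matrix $\chi$ is determined, and $\xi$ is Gaussian with mean $\sqrt{1-\eta}\,\chi$ and covariance $\eta I$. The chain rule in the other order therefore bounds the first term by
\[
 \frac12\E\int_0^d|A_0\widetilde X_t|^2dt+\frac{\E\|\widetilde\chi-\chi\|_F^2}{2\eta}
 \le\frac d2\int_0^\infty\|\kappa(t)\|_F^2\,dt+C\sqrt\delta\,d .
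\]
Here we used \eqref{eq:coupling} and $\E|AX_t|^2\le\int\|\kappa\|_F^2$. Now apply Lemma~\ref{lem:szego}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:risk}(ii) and Theorem~\ref{thm:overlap}(ii)]
Let $\eps_1\in(0,1)$, and take $\sigma=\eps_0$ from Proposition~\ref{prop:posterior} with accuracy $\eps_1$. Choose $\eta\le\eps_0$ and then $\delta$ so small that the bound of Lemma~\ref{lem:info} is at most $\eps_1^2\sigma d$ for large $d$. Let $\widetilde m$ be the posterior mean of $U$ given $(\xi,\widetilde X,s,h_s)$. Lemma~\ref{lem:channel} gives $\E\|\widetilde m-m\|_F^2\le2\eps_1^2$. Hence, with $C_0$ depending only on $k$,
\begin{equation}\label{eq:mtilde}
 \E\|\widetilde m^\top\widetilde m-Q(\Theta)\|_F\le C_0\eps_1+o(1).
\end{equation}

Let $v$ be a matrix whose columns form an orthonormal basis of an estimated subspace $\cE$. By \eqref{eq:thermal}, $v^\top(U-\widetilde m)\to0$ in $L^2$. Therefore
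\[
 U^\top P_\cE U=\widetilde m^\top P_\cE\widetilde m+o_{\PP}(1)\preceq\widetilde m^\top\widetilde m+o_{\PP}(1).
\]
Theorem~\ref{thm:overlap}(ii) follows from \eqref{eq:mtilde} and Markov's inequality, once $\eps_1$ is small.

Let $\bar A$ be the posterior mean of $A$ given the same observations. Its distance from $\widetilde m\Theta\widetilde m^\top$ is at most $\|\Theta\|_F$ times the Frobenius norm of the posterior covariance. This tends to zero in $L^2$ by Lemma~\ref{lem:channel}. So every estimator satisfies
\[
 \E\|\widetilde A-A\|_F^2\ge\|\Theta\|_F^2-\E\|\bar A\|_F^2
 =\|\Theta\|_F^2-\E\tr(\Theta^\top\widetilde m^\top\widetilde m\,\Theta\,\widetilde m^\top\widetilde m)+o(1).
\]
By \eqref{eq:mtilde}, the right side is at least $\mathfrak R(\Theta)-\eps/2$ for small $\eps_1$ and large $d$. Finally, $\|A_0-A\|_F\le\sqrt\delta$, and a supremum over $O$ dominates the Haar average.
\end{proof}

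\subsection{The spectral subspace}

We show that the posterior mean is almost annihilated by $\sB_\sJ$, and that only boundedly many eigenvalues of $\sB_\sJ$ lie below a positive constant.

Call a symmetric operator $\sJ'$ \emph{regular} if $\tn{\sJ'}\le C$ and $I+\sJ'\succeq cI$. It defines a \emph{$\sJ'$-model} for $(U,\xi)$, which is the exact model with the covariance of $y$ replaced by $(I+\sJ')^{-1}$. By Lemma~\ref{lem:szego}(a), $\sJ$ is regular. The exact model is the $\sJ$-model.

\begin{lemma}\label{lem:norms}
In a regular $\sJ'$-model, let $\sG$ be symmetric and deterministic. With probability $1-o(1)$,
\[
 \|\sH_\sG\|_\op\le C\tn\sG,\qquad \sup_{\|v\|_F\le1}\|\sG v^\top\xi\|_F\le C\sqrt d\,\tn\sG .
\]
Moreover, $\E\|U^\top\sH_{\sJ'}U+\Gamma_{\sJ'}\|_F^2\le C/d$.
\end{lemma}

\begin{proof}
Put $\sD'=I-(I+\sJ')^{-1}$, so that $\tn{\sD'}\le C$. Fix $U$ and a unit $v$, and let $R=U^\top v$. Then $v^\top\xi$ is Gaussian with covariance $v^\top v-R^\top\sD'R$. Hence $\langle v,\sH_\sG v\rangle$ has mean $-d^{-1}\Tr(\sG R^\top\sD'R)=O(\tn\sG)$. Apply \eqref{eq:HW} with $u=Cd$ on a $1/4$-net of at most $9^{dk}$ points. This gives the first bound. The second follows from the first applied to $\sG^2$.

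Finally, $U^\top\sH_{\sJ'}U=d^{-1}y(\sJ'y)^\top-\pt(\sJ')$. Its mean is $\pt(\sD'-\sJ')=-\Gamma_{\sJ'}$, and its entries have variance $O(1/d)$.
\end{proof}

\begin{lemma}\label{lem:null}
In the exact model, $\E\|\sB_\sJ m\|_F^2\le C\sigma+o(1)$.
\end{lemma}

\begin{proof}
Insert $\nabla\ell=-d\,\sH_\sJ x+\sqrt d\,h_s$ into \eqref{eq:score} and rearrange:
\[
 \sB_\sJ m=\E_*\bigl[x(x^\top\sH_\sJ x+\Gamma_\sJ)\bigr]+d^{-1/2}\,\E_*[P_x^\perp]h_s+\frac kd\,m .
\]
The first term is $O_{L^2}(d^{-1/2})$, by exchangeability and Lemma~\ref{lem:norms}. For the second, $\E[\|h_s\|_F^2\mid s]=kd(s+s^2)$.
\end{proof}

The next lemma is the key to the upper bound. It derives an eigenvalue count from the nonnegativity of Fisher information.

\begin{lemma}\label{lem:fisher}
Let $\sJ'$ be regular and let $j\ge1$ be fixed. In the exact model, with probability $1-o(1)$,
\[
 \lambda_{j+k^2}(\sB_{\sJ'})\ge-Cj^{-1/2}.
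\]
\end{lemma}

\begin{proof}
We first work in the $\sJ'$-model, without side information, and drop the subscript $\sJ'$. The posterior has $\ell(x)=-\frac d2\langle x,\sH x\rangle$. Let $\|v\|_F=1$ and $u=P_x^\perp v$. Lemma~\ref{lem:ibp} with $\phi=w$ gives
\[
 \E_*[\partial w]=-\E_*[w^2]\le0 .
\]
Here $w=-d\langle u,\sH x\rangle-(d-k)\langle v,x\rangle$, while $\partial x=u$ and $\partial u=-u\,x^\top v-x\,u^\top u$. Therefore
\[
 -d^{-1}\partial w=\langle u,\sH u\rangle+\Bigl(1-\frac kd\Bigr)\|u\|_F^2-\langle u^\top u,x^\top\sH x\rangle-\langle u\,x^\top v,\sH x\rangle .
\]
We have $\|u-v\|_F=\|x^\top v\|_F$. By Lemma~\ref{lem:norms} and exchangeability, with probability $1-o(1)$ we have $\|\sH\|_\op\le C$ and $\E_*\|x^\top\sH x+\Gamma\|_F\le d^{-1/4}$. On this event, simultaneously for all unit $v$,
\[
 \langle v,\sB v\rangle\ge-C\bigl(\E_*\|x^\top v\|_F^2\bigr)^{1/2}-Cd^{-1/4}.
\]
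Let $v_1,\dots,v_j$ be orthonormal eigenvectors for the $j$ lowest eigenvalues of $\sB$. For every $x$, Bessel's inequality gives $\sum_i\|x^\top v_i\|_F^2\le k^2$. So $\E_*\|x^\top v_i\|_F^2\le k^2/j$ for some $i$. It follows that $\lambda_j(\sB)\ge-Cj^{-1/2}$ for large $d$.

By interlacing, the same bound holds for the compression of $\sB$ to $\{v:U^\top v=0\}$. This compression is a function of $(U,P_U^\perp\xi)$, whose law is the same in the $\sJ'$-model and in the exact model. The subspace has codimension $k^2$, so interlacing once more proves the claim.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\gamma>0$. There exist $c_*>0$ and $K$, depending only on $k$, $M$, $\gamma$ and the lower bound for $\eta$, with the following property. Suppose that $|1-(1-\eta)^2\lambda|\ge\gamma$ for every eigenvalue $\lambda$ of $\cL$. Then, in the exact model, $\lambda_{K+1}(\sB_\sJ)\ge2c_*$ with probability $1-o(1)$.
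\end{lemma}

\begin{proof}
For symmetric $Y\in\M_k$ near $I$, define
\[
 \Lambda(Y):=Y+\pt\bigl(\sJ(Y+\sJ)^{-1}\sJ\bigr).
\]
Then $\Lambda(I)=I+\Gamma_\sJ$. By hypothesis there is a symmetric $Z$ with $\|Z\|_F\le\sqrt k/\gamma$ and $Z-(1-\eta)^2\cL(Z)=-I$. Since $(I+\sJ)^{-1}\sJ=\sD$, Lemma~\ref{lem:szego}(b) gives
\[
 \Lambda(I+tZ)-\Lambda(I)=t\{Z-\pt(\sD Z\sD)\}+O(t^2)=-tI+O(t^2)+o(1),
\]
where the implied constant may depend on $\gamma$. Fix a small $t>0$, independent of $\Theta$ and $d$, so that $Y=I+tZ$ has the following properties for large $d$: $\Lambda(Y)\preceq\Lambda(I)-tI/2$, $\|Y-I\|_\op\le1/2$, and $\sJ':=Y^{-1/2}\sJ Y^{-1/2}$ is regular. For $v'=vY^{1/2}$ we have
\[
 \langle v',\sB_{\sJ'}v'\rangle=\langle v,\sH_\sJ v+v\Lambda(Y)\rangle\le\langle v,\sB_\sJ v\rangle-\frac t2\|v\|_F^2 .
\]
Lemma~\ref{lem:fisher} and the min--max principle give $\lambda_{j+k^2}(\sB_\sJ)\ge t/2-2Cj^{-1/2}$ with probability $1-o(1)$. Take $j$ so large that this is at least $t/4$.
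\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}(i)]
Because of the initial rotation, we may use the coupling that led to \eqref{eq:coupling}. Let $\widetilde\xi$ and $\xi$ be formed from $\widetilde\chi$ and $\chi$ with the same $\eta$ and $\zeta$. The estimator uses $\widetilde\xi$. Fix $\eps_1\in(0,1)$ and choose the parameters in the following order.

First take $\eta_0\le1/4$ with $2\eta_0\le\eps_0$, where $\eps_0$ comes from Proposition~\ref{prop:posterior} with accuracy $\eps_1^2$. The map $\cL$ has at most $k^2$ eigenvalues. For $\gamma\le1/2$, the hypothesis of Lemma~\ref{lem:gap} therefore fails for a set of $\eta$ of probability at most $4k^2\gamma/\eta_0$. Choose $\gamma$ to make this at most $\eps_1$, and take $c_*$ and $K$ from that lemma.

Next, by Lemma~\ref{lem:null}, choose $\sigma\le\eps_0$ so that $\|\sB_\sJ m\|_F\le c_*\eps_1$ with probability at least $1-\eps_1$.

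Finally, let $\Theta'$ be the point of $\mathcal N$ nearest to $\Theta$. Let $\widetilde\sB$ be the operator $\sB_{\sJ_{\Theta'}}$ computed from $\widetilde\xi$. By Lemma~\ref{lem:norms}, with probability $1-o(1)$,
\[
 \|\widetilde\sB-\sB_\sJ\|_\op\le C\Bigl\{\tn{\sJ_{\Theta'}-\sJ}+\frac{\|\widetilde\xi-\xi\|_F}{\sqrt d}+\frac{\|\widetilde\xi-\xi\|_F^2}d\Bigr\}.
\]
By Lemma~\ref{lem:szego}(a) and \eqref{eq:coupling}, we can choose $\mathcal N$ fine enough and $\delta$ small enough that this is at most $c_*\eps_1$ with probability at least $1-\eps_1$.

On the intersection of these events, $\lambda_{K+1}(\widetilde\sB)\ge c_*$ and $\|\widetilde\sB m\|_F\le(1+\sqrt k)c_*\eps_1$. So $m$ lies within $(1+\sqrt k)\eps_1$ of the span of the $K$ lowest eigenvectors of $\widetilde\sB$. The same bound then holds for the distance from $m$ to $m_1:=P_{\widehat\cE}m$. Expanding $(U-m_1)^\top P_{\widehat\cE}(U-m_1)\succeq0$ gives
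\[
 U^\top P_{\widehat\cE}U\succeq U^\top m_1+m_1^\top U-m_1^\top m_1 .
\]
By Proposition~\ref{prop:posterior}, the right side is at least $Q(\Theta)-C_0\eps_1I$ with probability at least $1-C_0\eps_1$, for large $d$. The constant $C_0$ depends only on $k$, so we may take $\eps_1=\eps/C_0$.
\end{proof}

\subsection{Validation and proof of the risk bound}

\begin{lemma}\label{lem:valid}
In the exact model, let $\Theta'\in\cK$, and let $v\in\M_{d\times k}$ be a function of $(\xi,\eta)$ with $\|v\|_\op\le1$. Put $R=U^\top v$. For each fixed $t\in(0,1)$ and all large $d$,
\[
 \PP\bigl(|\Psi(\Theta',v)-\cI[\tr(D_{\Theta'}R^\top D_\Theta R)]|>t\bigr)\le Ce^{-ct^2d}.
\]
\end{lemma}

\begin{proof}
Condition on $(U,\eta)$, and write $v^\top\xi^\bullet=R^\top y^\bullet+v^\top g^\bullet$, where $y^\bullet=U^\top\xi^\bullet$ and $g^\bullet=P_U^\perp\xi^\bullet$. The matrix $y^\bullet$ has covariance $I-\eta\sD_\Theta$. The matrix $g^\bullet$ is standard Gaussian on the range of $P_U^\perp$ and is independent of $(\xi,y^\bullet)$. The quadratic form in $\Psi$ splits into three terms. Each of the following estimates holds outside an event of probability $Ce^{-ct^2d}$.

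The term $\langle R^\top y^\bullet,\sD_{\Theta'}R^\top y^\bullet\rangle$ is a quadratic polynomial in $R$. Apply \eqref{eq:HW} to each of its $k^4$ coefficients. Simultaneously for all contractions $R$, it is within $t\eta d/6$ of $\Tr(\sD_{\Theta'}R^\top(I-\eta\sD_\Theta)R)$. In the same way, $\|\sD_{\Theta'}R^\top y^\bullet\|_F^2\le Cd$.

Now condition also on $(\xi,y^\bullet)$. The cross term is centred Gaussian with variance at most $Cd$, so it is at most $t\eta d/6$ in absolute value. By \eqref{eq:HW}, the term that is quadratic in $g^\bullet$ is within $t\eta d/6$ of $\Tr(\sD_{\Theta'}(v^\top v-R^\top R))$.

Summing, $\Psi(\Theta',v)$ is within $t/2$ of $d^{-1}\Tr(\sD_{\Theta'}R^\top\sD_\Theta R)$. Lemma~\ref{lem:szego}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:risk}(i)]
We work in the rotated coordinates. In this proof $C_0$ depends only on $k$ and $M$. Let $\eps_1\in(0,1)$, and apply both parts of Theorem~\ref{thm:overlap} with accuracy $\eps_1$. This fixes $\eta_0$, $K$, $\mathcal N$ and $L$. With probability at least $1-2\eps_1$, the matrix $n_0:=E^\top U$ satisfies
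\[
 \|n_0^\top n_0-Q(\Theta)\|_\op\le\eps_1 .
\]
By the polar decomposition and the $1/2$-H\"older continuity of the matrix square root, there is then $n_1$ with $(\Theta,n_1)\in\mathcal C_L$ and $\|n_1-n_0\|_F\le\sqrt{k\eps_1}$. Choose $\mathcal C'$ so that every point of $\mathcal C_L$ has a point of $\mathcal C'$ with $\varrho\le\eps_1$.

For $(\Theta',n)\in\mathcal C'$ we have $U^\top En=n_0^\top n$. Consider the event $\mathcal B$ that
\[
 \bigl|\Psi(\Theta',En)-\cI[\tr(nD_{\Theta'}n^\top\,n_0D_\Theta n_0^\top)]\bigr|>\eps_1\quad\text{for some }(\Theta',n)\in\mathcal C'.
\]
By Lemma~\ref{lem:valid}, it has probability at most $C|\mathcal C'|e^{-c\eps_1^2d}$ when the data come from the exact model. For any two laws, $\PP_1(\mathcal B)\le\{\KL(\PP_1\|\PP_2)+\log2\}/\log(1/\PP_2(\mathcal B))$. In view of \eqref{eq:coupling}, after decreasing $\delta$ the event $\mathcal B$ has probability at most $\eps_1$ under the true drift, for large $d$.

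Outside these exceptional events, the criterion of Step 3 at $(\Theta',n)$ equals
\[
 \varrho\bigl((\Theta',n),(\Theta,n_1)\bigr)-\cI[\|n_1D_\Theta n_1^\top\|_F^2]
\]
up to an error of at most $C_0\sqrt{\eps_1}$. Its minimizer therefore satisfies $\varrho((\widehat\Theta,\widehat n),(\Theta,n_1))\le C_0\sqrt{\eps_1}$. By Lemma~\ref{lem:rigid}, the distance from $\widehat A$ to
\[
 En_0\Theta n_0^\top E^\top=P_{\widehat\cE}AP_{\widehat\cE}
\]
is bounded by a quantity that tends to zero with $\eps_1$ and does not depend on $L$. On the same event,
\[
 \|P_{\widehat\cE}AP_{\widehat\cE}-A\|_F^2=\|\Theta\|_F^2-\tr(\Theta^\top n_0^\top n_0\,\Theta\,n_0^\top n_0)\le\mathfrak R(\Theta)+C_0\eps_1 .
\]
On the exceptional events, of total probability at most $3\eps_1$, the loss is at most $C_0$. Since $\|A-A_0\|_F\le\sqrt\delta$, the theorem follows by taking $\eps_1$ and $\delta$ small.
\end{proof}

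\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The first assertion is immediate from Theorem~\ref{thm:risk}. For the second, write $Q=Q(\Theta)$ and note that $\|\Theta\|_F^2-\mathfrak R(\Theta)=\|Q^{1/2}\Theta Q^{1/2}\|_F^2$. If this vanishes, then by Lemma~\ref{lem:rigid} both $\Theta$ and $\Theta^\top$ vanish on the range of $Q$. Hence $DQ=0$, and \eqref{eq:Q} gives $Q=0$. The converse is clear. Now apply Proposition~\ref{prop:Q}.
\end{proof}

\section{Explicit Low-Rank Results}\label{sec:explicit}

\subsection{Symmetric drifts}

We first solve the model for which \citet[Section~5]{MPP2026} obtain their Frobenius bound. Define
\[
 q(\theta):=\begin{cases}0,&0\le\theta\le4,\\[2pt] 1-\dfrac4{(\theta-2)^2},&\theta>4.\end{cases}
\]

\begin{corollary}\label{cor:sym}
For $\Theta=\operatorname{diag}(\theta_1,\dots,\theta_r)$ with all $\theta_i>0$,
\[
 Q(\Theta)=\operatorname{diag}(q(\theta_i)),\qquad \mathfrak R(\Theta)=\sum_{i=1}^r\theta_i^2\{1-q(\theta_i)^2\}.
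\]
Let $r$ be fixed and let $T/d\to\tau\in(0,\infty)$. Over the symmetric drifts of rank $r$ whose nonzero eigenvalues lie in $[a_-,a_+]\subset(0,\infty)$,
\[
 \inf_{\widetilde A}\sup_{A_0}\E_{A_0}\|\widetilde A-A_0\|_F^2\longrightarrow r\max_{a_-\le a\le a_+}a^2\{1-q(\tau a)^2\}.
\]
If $\tau a_+\le4$, the zero matrix is asymptotically minimax. If $\tau a_-\ge4$, the limit lies between $8r/\tau^2$ and $18r/\tau^2$.
\end{corollary}

\begin{proof}
Here $D$ is diagonal with entries $\theta_i^2/(\theta_i^2+\omega^2)$. The iteration that defines $S(\Theta)$ preserves diagonal matrices, so it suffices to treat $r=1$. With $p=\sqrt{1-Q}$, equation \eqref{eq:Q} reads
\[
 \frac{1-p^2}{p^2}=\cI\Bigl[\frac D{1-DQ}-D\Bigr]=\frac\theta2\Bigl(\frac1p-1\Bigr).
\]
Its solutions in $(0,1]$ are $p=1$ and, when $\theta>4$, $p=2/(\theta-2)$. For $\theta\ge4$ we get $\theta^2\{1-q(\theta)^2\}=4(1+p)^2(2-p^2)$, which lies in $[8,18]$. The remaining assertions follow from Theorem~\ref{thm:risk}.
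\end{proof}

Above the threshold, the limiting risk in the symmetric model thus decays like $r(d/T)^2$. The usual matrix-estimation scaling $rd/T$ is not the right one for this model.

\begin{remark}
The simulations of \citet{MPP2026} use symmetric drifts of rank five with eigenvalues at most $5$. Their designs with $T=20$ and $d\ge50$, and with $d=300$ and $T\le120$, all satisfy $5T<4d$. They lie in the region where, asymptotically, no estimator has smaller risk over the orbit than the zero matrix.
\end{remark}

\subsection{General drifts of rank one}

\begin{corollary}\label{cor:rankone}
Let $\Theta$ have rank one, with $\tr\Theta=a>0$ and $\|\Theta\|_F^2=a^2+b^2$. Then
\[
 \rho(\Theta)=\frac{a^4+b^4}{4a^3}.
\]
Consequently, let $A_0$ have rank one, fixed trace $a>0$ and fixed squared norm $a^2+b^2$, and let $T/d\to\tau\in(0,\infty)$. The limiting minimax risk over its orbit is smaller than the loss of the zero matrix if and only if $\tau(a^4+b^4)>4a^3$.
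\end{corollary}

\begin{proof}
Write $\Theta=\alpha\nu^\top$ with $|\nu|=1$, so that $\nu^\top\alpha=a$, $|\alpha|^2=a^2+b^2$ and $\kappa(t)=e^{-at}\alpha\nu^\top$. The function $D$ is the Fourier transform of the kernel $\phi$ given, for $t>0$, by $\phi(-t)=\phi(t)^\top$ and
\[
 \phi(t)=\kappa(t)-\int_0^\infty\kappa(t+u)\kappa(u)^\top du=e^{-at}\alpha\mu^\top,\qquad \mu:=\nu-\frac\alpha{2a}.
\]
Plancherel's identity gives
\[
 \cL(Z)=\frac1{2a}\bigl\{(\mu^\top Z\mu)\,\alpha\alpha^\top+(\alpha^\top Z\alpha)\,\mu\mu^\top\bigr\}.
\]
The spectral radius of this map is $\{(\alpha^\top\mu)^2+|\alpha|^2|\mu|^2\}/(2a)$. Substituting $\alpha^\top\mu=(a^2-b^2)/(2a)$ and $|\alpha||\mu|=(a^2+b^2)/(2a)$ gives the formula. The last assertion follows from Theorem~\ref{thm:risk} and Corollary~\ref{cor:threshold}.
\end{proof}

The threshold is determined neither by the eigenvalue $a$ nor by the singular value $\sqrt{a^2+b^2}$ alone. For a given speed of mean reversion, any asymmetry shortens the critical horizon, by the factor $1+(b/a)^4$.

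\begin{thebibliography}{99}

\bibitem[Baik et~al.(2005)]{BBP2005}
J.~Baik, G.~Ben Arous and S.~P\'ech\'e.
Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices.
\emph{Ann. Probab.} 33:1643--1697, 2005.

\bibitem[Barbier(2021)]{Barbier2021}
J.~Barbier.
Overlap matrix concentration in optimal Bayesian inference.
\emph{Inf. Inference} 10:597--623, 2021.

\bibitem[Basak and Lee(2008)]{BasakLee2008}
G.~K. Basak and P.~Lee.
Asymptotic properties of an estimator of the drift coefficients of multidimensional Ornstein--Uhlenbeck processes that are not necessarily stable.
\emph{Electron. J. Stat.} 2:1309--1344, 2008.

\bibitem[Bykhovskaya and Gorin(2022a)]{BG2022a}
A.~Bykhovskaya and V.~Gorin.
Cointegration in large VARs.
\emph{Ann. Statist.} 50:1593--1617, 2022.

\bibitem[Bykhovskaya and Gorin(2022b)]{BG2022b}
A.~Bykhovskaya and V.~Gorin.
Asymptotics of cointegration tests for high-dimensional VAR($k$).
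arXiv:2202.07150, 2022.

\bibitem[Cio{\l}ek et~al.(2020)]{Ciolek2020}
G.~Cio{\l}ek, D.~Marushkevych and M.~Podolskij.
On Dantzig and Lasso estimators of the drift in a high dimensional Ornstein--Uhlenbeck model.
\emph{Electron. J. Stat.} 14:4395--4420, 2020.

\bibitem[Defilippis et~al.(2025)]{Defilippis2025}
L.~Defilippis, Y.~Dandi, P.~Mergny, F.~Krzakala and B.~Loureiro.
Optimal spectral transitions in high-dimensional multi-index models.
arXiv:2502.02545, 2025.

\bibitem[Dexheimer and Strauch(2024)]{DexheimerStrauch2024}
N.~Dexheimer and C.~Strauch.
On Lasso and Slope drift estimators for L\'evy-driven Ornstein--Uhlenbeck processes.
\emph{Bernoulli} 30:88--116, 2024.

\bibitem[Duncan(1970)]{Duncan1970}
T.~E. Duncan.
On the calculation of mutual information.
\emph{SIAM J. Appl. Math.} 19:215--220, 1970.

\bibitem[El~Alaoui and Montanari(2022)]{ElAlaouiMontanari2022}
A.~El Alaoui and A.~Montanari.
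An information-theoretic view of stochastic localization.
\emph{IEEE Trans. Inform. Theory} 68:7423--7426, 2022.

\bibitem[Ga\"iffas and Matulewicz(2019)]{GaiffasMatulewicz2019}
S.~Ga\"iffas and G.~Matulewicz.
Sparse inference of the drift of a high-dimensional Ornstein--Uhlenbeck process.
\emph{J. Multivariate Anal.} 169:1--20, 2019.

\bibitem[Johansen(1995)]{Johansen1995}
S.~Johansen.
\emph{Likelihood-Based Inference in Cointegrated Vector Autoregressive Models}.
Oxford University Press, 1995.

\bibitem[Kessler and Rahbek(2004)]{KesslerRahbek2004}
M.~Kessler and A.~Rahbek.
Identification and inference for multivariate cointegrated and ergodic Gaussian diffusions.
\emph{Stat. Inference Stoch. Process.} 7:137--151, 2004.

\bibitem[Kova\v{c}evi\'c et~al.(2025)]{Kovacevic2025}
F.~Kova\v{c}evi\'c, Y.~Zhang and M.~Mondelli.
Spectral estimators for multi-index models: precise asymptotics and optimal weak recovery.
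arXiv:2502.01583, 2025.

\bibitem[Krzakala et~al.(2026)]{KMP2026}
F.~Krzakala, P.~Mergny and V.~Piccolo.
Spectral phase transitions in Gaussian multi-index models.
arXiv:2608.12183, 2026.

\bibitem[Lehner(1999)]{Lehner1999}
F.~Lehner.
Computing norms of free operators with matrix coefficients.
\emph{Amer. J. Math.} 121:453--486, 1999.

\bibitem[Lelarge and Miolane(2019)]{LelargeMiolane2019}
M.~Lelarge and L.~Miolane.
Fundamental limits of symmetric low-rank matrix estimation.
\emph{Probab. Theory Related Fields} 173:859--929, 2019.

\bibitem[Marushkevych et~al.(2026)]{MPP2026}
D.~Marushkevych, F.~Pina and M.~Podolskij.
Weighted nuclear elastic net estimation of (near-) low-rank drift matrices in Ornstein--Uhlenbeck processes.
arXiv:2608.12838, 2026.

\bibitem[Onatski and Wang(2018)]{OnatskiWang2018}
A.~Onatski and C.~Wang.
Alternative asymptotics for cointegration tests in large VARs.
\emph{Econometrica} 86:1465--1478, 2018.

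\bibitem[Palaisti(2026)]{Palaisti2026}
M.~Palaisti.
Low-rank and sparse drift estimation for high-dimensional L\'evy-driven Ornstein--Uhlenbeck processes.
arXiv:2603.12058, 2026.

\bibitem[Rasines and Young(2023)]{RasinesYoung2023}
D.~G. Rasines and G.~A. Young.
Splitting strategies for post-selection inference.
\emph{Biometrika} 110:597--614, 2023.

\bibitem[Rudelson and Vershynin(2013)]{RudelsonVershynin2013}
M.~Rudelson and R.~Vershynin.
Hanson--Wright inequality and sub-Gaussian concentration.
\emph{Electron. Commun. Probab.} 18, no.~82, 2013.

\bibitem[Saade et~al.(2014)]{Saade2014}
A.~Saade, F.~Krzakala and L.~Zdeborov\'a.
Spectral clustering of graphs with the Bethe Hessian.
In \emph{Advances in Neural Information Processing Systems} 27, 2014.

\bibitem[Yang et~al.(2026)]{YangSenLu2026}
X.~Yang, S.~Sen and Y.~M. Lu.
Sharp spectral thresholds for multi-view spiked Wigner models.
arXiv:2605.19894, 2026.

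\bibitem[Zhang et~al.(2019)]{ZRY2019}
R.~Zhang, P.~Robinson and Q.~Yao.
Identifying cointegration by eigenanalysis.
\emph{J. Amer. Statist. Assoc.} 114:916--927, 2019.

\end{thebibliography}

\end{document}
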